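\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ga}{G^{\mathrm{all}}}
\newcommand{\Gs}{G_{\mathrm{star}}}
\newcommand{\Gc}{G_{\mathrm{clique}}}
\newcommand{\eps}{\varepsilon}
\title{The phase transition in the random $k$-matching-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Offer the edges of $K_n$ in a random order, and keep each edge unless it creates a matching of size $k$. Krivelevich, Kwan, Loh and Sudakov showed that this process typically ends in one of the two Erd\H os--Gallai graphs if $k=o(n)$ or $n-2k=o(\sqrt n/\log n)$, and raised the problem of understanding the range in between. In this paper we prove that the process has a phase transition at $k=(1-\frac{3}{2e})n$. Below this threshold, the final graph agrees with the Erd\H os--Gallai blown-up star outside a set of vertices whose size is bounded in probability, and the two graphs coincide with probability bounded away from zero. Above it, a giant odd clique appears. We also describe the final graph whenever $n-2k=o(n)$, and find the limiting probability of obtaining the Erd\H os--Gallai clique when $n-2k$ has order $\sqrt n/\log n$.
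\end{abstract}

\section{Introduction}

A natural way to generate a random graph with a given property is to go through the pairs of vertices in a random order, adding each pair as an edge unless this would destroy the property. The study of such \emph{random greedy} processes goes back to Ruci\'nski and Wormald \cite{RW} and to Erd\H os, Suen and Winkler \cite{ESW}. The best understood examples forbid a fixed subgraph, as in the triangle-free process \cite{Boh}. Global constraints that have been analysed include planarity \cite{GSST}, equality of the matching and vertex cover numbers \cite{KKMS}, and an upper bound on the matching number, which is our subject here.

Let $2\le k\le n/2$. In the \emph{$k$-matching-free process}, introduced by Krivelevich, Kwan, Loh and Sudakov \cite{KKLS}, the edges of $K_n$ are offered in a uniformly random order. An edge is \emph{rejected} if it would complete a set of $k$ disjoint edges (a \emph{$k$-matching}), and is \emph{accepted} otherwise. Let $G_\infty$ be the graph of all accepted edges. By a theorem of Erd\H os and Gallai \cite{EG}, the number of edges in a $k$-matching-free graph is maximised by one of the following two graphs.
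\begin{itemize}
\item $\Gs$ consists of all edges meeting a fixed set of $k-1$ vertices.
\item $\Gc$ consists of all edges inside a fixed set of $2k-1$ vertices.
\end{itemize}
The main results of \cite{KKLS} are that a.a.s.\footnote{An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to 1 as $n\to\infty$.}\ $G_\infty\cong\Gs$ if $k=o(n)$, and that a.a.s.\ $G_\infty\cong\Gc$ if $n-2k=o(\sqrt n/\log n)$. It is also shown there that the first conclusion fails with probability $\Omega(1)$ if $k=\Omega(n)$, and that the second a.a.s.\ fails if $n-2k=\omega(\sqrt n/\log n)$. For linear $k$, the same paper proves that a.a.s.\ at least $k-O(k^2/n)$ vertices have degree $n-1$, and that the independence number is a.a.s.\ $n-k-\Omega(n)$ if $k\ge(1-e^{-13})n/2$. We are not aware of any later progress on the intermediate range.

To state our results we use the classical description of edge-maximal $k$-matching-free graphs (see Mader \cite{Mad}, or Lemma~\ref{lem:blocks} below). Let
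\[
r=n-2k+2,
\]
let $U$ be the set of vertices of degree $n-1$ in $G_\infty$, and let $s=|U|$. Then $G_\infty-U$ is a disjoint union of $s+r$ cliques of odd order, which we call \emph{blocks}. A block is \emph{trivial} if it is a single vertex. We have $G_\infty\cong\Gs$ exactly when all blocks are trivial, or equivalently when $s=k-1$. In general the nontrivial blocks cover at most $3(k-1-s)$ vertices. Our main result is that there is a phase transition at
\[
\kappa^*=1-\frac{3}{2e}=0.44818\ldots.
\]

\begin{thm}\label{thm:main}
Suppose that $k/n\to\kappa$.
\begin{enumerate}
\item[(1)] If $\kappa<\kappa^*$ then $k-s$ is bounded in probability, and $G_\infty\cong\Gs$ with probability $\Omega(1)$. This probability is also at least $1-C\kappa-o(1)$, for an absolute constant $C$.
\item[(2)] If $\kappa\ge\kappa^*$ then a.a.s.\ $G_\infty\ncong\Gs$. If $\kappa>\kappa^*$ then a.a.s.\ some block has $\Omega(n)$ vertices, so that $k-s=\Omega(n)$.
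\end{enumerate}
\end{thm}

The case $\kappa=0$ is the first main result of \cite{KKLS}. For all $\kappa<\kappa^*$, Theorem~\ref{thm:main} replaces the error term $O(k^2/n)$ above by a bounded one. Since the independence number of $G_\infty$ is $s+r$, it also shows that $\kappa^*$ is the optimal replacement for the constant $(1-e^{-13})/2$. Note that $\Gc$ has more edges than $\Gs$ as soon as $\kappa>2/5$, so the transition does not occur where the extremal graph changes.

Our second result describes the final graph whenever $k/n\to1/2$.

\begin{thm}\label{thm:clique}
Suppose that $r=o(n)$, and let $\mu=r^2\log^2(n/r)/(2n)$. Then a.a.s.\ all blocks but one are trivial. If $\mu\to\infty$ then $s/\mu\to1$ in probability, and if $\mu\to\mu_0<\infty$ then $s$ converges in distribution to a Poisson random variable with mean $\mu_0$. In particular, if $k=n/2-(c+o(1))\sqrt n/\log n$ for a constant $c\ge0$, then
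\[
\Pr(G_\infty\cong\Gc)\to e^{-c^2/2}.
\]
\end{thm}

It was predicted in \cite{KKLS} that $G_\infty\ncong\Gc$ with probability $\Omega(1)$ when $c>0$, and Theorem~\ref{thm:clique} confirms this.

The constant $\kappa^*$ is the matching ratio of a random graph with average degree $e$, the critical point for the leaf-removal algorithm of Karp and Sipser \cite{KS} (see also \cite{AFP}). The main difficulty in Theorem~\ref{thm:main} is that the process goes on accepting edges long after the matching number has reached $k-1$, and one must show that these edges cannot push it past criticality. As in \cite{KKLS}, we set the edges that might build a block against the edges that would prevent it. Rather than following the process step by step, we show that every nontrivial block leaves behind a configuration of arrival times, and we count these configurations. The count is in the spirit of the ``bicycle'' argument of Chv\'atal and Reed \cite{CR} for random 2-SAT. We prove the positive and negative parts of Theorem~\ref{thm:main} in Sections~\ref{sec:pos} and~\ref{sec:neg}, and Theorem~\ref{thm:clique} in Section~\ref{sec:clique}.

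\subsection{Notation}

We run the process in continuous time. Each pair $uv$ is offered at its \emph{arrival time} $t_{uv}$, and these times are independent exponential random variables with mean $n$. In particular their density is at most $1/n$. Let $\Ga(t)$ be the graph of edges offered by time $t$, which is a binomial random graph with edge probability $1-e^{-t/n}$, and let $G(t)$ be the graph of edges accepted by time $t$.

We write $\nu$ and $\alpha$ for the matching and independence numbers. A vertex is \emph{inessential} in a graph if some maximum matching misses it. We write $x\lor y$ for $\max\{x,y\}$, and logarithms are natural.

\section{The positive part of Theorem~\ref{thm:main}}\label{sec:pos}

The first two subsections collect facts that will also be used later. We then find a large set of vertices that are sure to avoid $U$, and use it to rule out first large blocks and then small ones.

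\subsection{Blocks and alternating paths}

\begin{lem}\label{lem:blocks}
The graph $G_\infty-U$ is a disjoint union of $s+r$ cliques of odd order. Every $(k-1)$-matching in $G_\infty$ matches $U$ into distinct blocks, and covers all but one vertex of each block by edges inside that block.
\end{lem}
\begin{proof}
The graph $G_\infty$ is edge-maximal with matching number $k-1$. By the Tutte--Berge formula \cite{LP}, there is a set $U'$ whose removal leaves $|U'|+r$ odd components. No $k$-matching is created if we join $U'$ to all vertices, merge the even components into an odd one, and turn each component into a clique. By maximality these operations add no edges, and $U'=U$ because $r\ge2$. A matching fails to cover at least one vertex of each block internally, and at most $s$ such vertices are matched to $U$. It misses only $r$ vertices precisely when both bounds are attained.
\end{proof}

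Let $\tau$ be the first time that $\nu(\Ga(t))=k-1$, so that $G(\tau)=\Ga(\tau)$. Fix a $(k-1)$-matching $M$ in $G(\tau)$. It is a maximum matching at all later times. The edges of $M$ inside a block $Q$ are the \emph{pairs} of $Q$, and the remaining vertex of $Q$ is its \emph{root}.

For $t\ge\tau$, let $D(t)$ be the set of inessential vertices of $G(t)$. These sets increase with $t$, and their union is the complement of $U$. For $v\notin U$, let $T_v\ge\tau$ be the time at which $v$ enters $D(t)$. For a pair $\pi=xy$, let $T_\pi=\min\{T_x,T_y\}$.

\begin{lem}\label{lem:det}
Let $Q$ be a block with root $z$, and let $v\in Q$.
\begin{enumerate}
\item[(a)] Every edge at $v$ which is offered by time $T_v$ is accepted.
\item[(b)] If $T_v\le t$ then $G(t)[Q-v]$ has a perfect matching, and $G(t)[Q]$ contains an $M$-alternating path of even length from $z$ to $v$. Every pair $\pi$ on this path has $T_\pi\le t$.
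\item[(c)] If $W$ is a union of edges of $M$ and vertices missed by $M$, then every maximum matching of $G(\tau)-W$, together with the edges of $M$ in $W$, is a $(k-1)$-matching. In particular, the inessential vertices of $G(\tau)-W$ lie in $D(\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
An edge is rejected only if there is already a $(k-1)$-matching missing both its ends, which gives (a). For (b), let $M'$ be a $(k-1)$-matching of $G(t)$ missing $v$. By Lemma~\ref{lem:blocks} it contains a perfect matching of $Q-v$, and the symmetric difference of $M$ and $M'$ inside $Q$ contains the required path. If $u$ is at even distance from $z$ along this path, then switching $M'$ on the segment from $u$ to $v$ shows that $u\in D(t)$. Part (c) holds because the edges of $M$ outside $W$ form a maximum matching of $G(\tau)-W$.
\end{proof}

\subsection{The initial unconstrained evolution}\label{sub:initial}

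We use the theorem of Karp and Sipser \cite{KS}, in the form stated in \cite[Theorem~1.1]{GKSS}. For fixed $\lambda\ge0$, it says that $\nu(\Ga(\lambda))/n$ converges in probability to
\[
\bar\nu(\lambda)=1-\max_{0\le y\le1}F_\lambda(y),\qquad\text{where}\quad F_\lambda(y)=\tfrac12\left(\exp(-\lambda e^{-\lambda y})+(1+\lambda y)e^{-\lambda y}\right).
\]
The function $\bar\nu$ is continuous, starts at $0$ and tends to $1/2$. It is strictly increasing, because linearly many vertices are unmatched and new edges arrive between them. So if $k/n\to\kappa<1/2$, then $\tau$ converges in probability to the unique $\lambda$ with $\bar\nu(\lambda)=\kappa$.

Let $w$ be the solution of $w=e^{-\lambda w}$, let $\gamma=\lambda w$, and let $g(y)=\exp(-\lambda e^{-\lambda y})$. Since $\lambda=\gamma e^\gamma$, the signs of $\gamma-1$ and $\lambda-e$ agree. We have
\[
F_\lambda'(y)=\tfrac12\lambda^2e^{-\lambda y}(g(y)-y),\qquad g(w)=w,\qquad g'(w)=\gamma^2,\qquad F_\lambda(w)=w+\lambda w^2/2.
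\]
Also $g'(y)=\lambda ue^{-u}\le\lambda/e$ with $u=\lambda e^{-\lambda y}$, and for $\lambda>0$ equality requires $u=1$. So if $\lambda\le e$ then $w$ is the only fixed point of $g$, and it maximises $F_\lambda$. In particular $\bar\nu(e)=\kappa^*$. If $\lambda>e$ then $g(y)>y$ just to the right of $w$, and hence
\begin{equation}\label{eq:gap}
w+\lambda w^2/2<1-\bar\nu(\lambda)\qquad\text{for }\lambda>e.
\end{equation}

We also need two standard properties of sparse random graphs.

\begin{lem}\label{lem:sparse}
For any fixed $T,h,\eps>0$ there is $\delta>0$ such that a.a.s., for every set $W$ of at most $\delta n$ vertices in $\Ga(T)$,
\begin{enumerate}
\item[(a)] at most $\eps n$ vertices are within distance $h$ of $W$, and
\item[(b)] $W$ spans at most $(1+\eps)|W|$ edges.
\end{enumerate}
\end{lem}
\begin{proof}
A.a.s.\ the squares of the degrees sum to $O(n)$. Then by Cauchy--Schwarz each $W$ has $O(\sqrt{|W|n})$ neighbours, and (a) follows by iteration. The expected number of $m$-sets violating (b) is at most $(C(m/n)^\eps)^m$ for some $C=C(T,\eps)$. The sum over $m\le\delta n$ is $o(1)$ if $\delta$ is small.
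\end{proof}

\subsection{A supply of inessential vertices}

For the rest of this section assume that $\kappa<\kappa^*$, so that $\lambda<e$ and $w>1/e$. Given $\eta>0$, let $\lambda_-=(\lambda-\eta)\lor0$ and $\lambda_+=\lambda+\eta$. For a vertex set $W$, let $L(W)$ be the set of vertices which are inessential in $\Ga(t)-W$ for every $t\in[\lambda_-,\lambda_+]$. The point of this definition is that $L(W)$ depends only on the edges disjoint from $W$.

\begin{lem}\label{lem:local}
For every $\eps>0$ there are $h$ and $\delta>0$ such that, for any fixed $0<\eta\le\delta$, the following hold a.a.s.
\begin{enumerate}
\item[(a)] $|L(W)|\ge(w-\eps)n$ for every $W$ with $|W|\le\delta n$.
\item[(b)] For every $t\in[\lambda_-,\lambda_+]$ and every maximum matching of $\Ga(t)$, all but at most $\eps n$ of the inessential vertices are joined to an unmatched vertex by an alternating path of even length at most $2h$.
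\end{enumerate}
\end{lem}
\begin{proof}
We use the recursion underlying the Karp--Sipser algorithm. In a rooted tree, say that a vertex is \emph{$(i+1)$-free} if each of its children has an $i$-free child, where no vertex is $0$-free. Let $p_i$ be the probability that the root of a Galton--Watson tree with Poisson$(\lambda)$ offspring is $i$-free. Then $p_0=0$ and $p_{i+1}=g(p_i)$, so $p_i$ increases to $w$. The probability that the root has an $i$-free child is $1-e^{-\lambda p_i}$, which tends to $1-w$. Choose $h$ so that for $i=h$ both probabilities are within $\eps/4$ of their limits.

Suppose that the ball of radius $2h$ around a vertex $v$ of some graph induces a tree, and root this tree at $v$. Say that $v$ has \emph{type 1} if it is $h$-free, and \emph{type 2} if it has an $h$-free child. Consider any matching. If an $i$-free vertex is matched to one of its children, then that child has an $(i-1)$-free child, which is not matched to its parent. By induction, starting at $v$ in type 1 or at its $h$-free child in type 2, we obtain the following.
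\begin{itemize}
\item If $v$ has type 1, an alternating path of even length at most $2h$ leads down from $v$ to an unmatched vertex. So $v$ is inessential.
\item If $v$ has type 2 and is unmatched, an augmenting path leads down from $v$. So $v$ is not inessential.
\end{itemize}

The proportion of vertices of $\Ga(\lambda)$ whose ball of radius $2h$ is isomorphic to a given rooted tree converges in probability to the corresponding Galton--Watson probability (see \cite[Chapter~2]{vdH}). So a.a.s.\ at least $(w-\eps/3)n$ vertices have type 1, and at least $(1-w-\eps/3)n$ have type 2.

Let $R$ be the set of ends of the edges arriving in $(\lambda_-,\lambda_+]$. A.a.s.\ $|R|\le3\eta n$. If $\delta$ is small then, by Lemma~\ref{lem:sparse}(a), a.a.s.\ for every $W$ with $|W|\le\delta n$ at most $\eps n/3$ vertices are within distance $2h$ of $R\cup W$ in $\Ga(\lambda_+)$. Every other vertex has the same ball in $\Ga(t)-W$ as in $\Ga(\lambda)$, for all $t\in[\lambda_-,\lambda_+]$. This gives (a), and taking $W=\emptyset$ gives (b).
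\end{proof}

Now we fix our constants. The inequality behind the whole proof is
\begin{equation}\label{eq:key}
\sup_{t\ge\lambda}\lambda te^{-2wt}<1.
\end{equation}
Indeed, $te^{-2wt}$ increases up to $t=1/(2w)$ and then decreases. If $\gamma\ge1/2$, the supremum is attained at $t=\lambda$ and equals $\gamma^2<1$. Otherwise it is at most $\gamma e^{2\gamma-1}/2<1/4$. Informally, one step of an alternating path at time $t$ uses a matching edge (weight $\lambda$) and another edge (weight $t$), and its two new vertices must avoid about $wn$ inessential vertices (weight $e^{-2wt}$).

Choose $0<\eps<w/2$ such that \eqref{eq:key} still holds with $w$ replaced by $d=w-\eps$. Take $\delta$ from Lemma~\ref{lem:local}, and let $\eta\le\delta$ be small enough that
\[
\rho_0:=\sup_{t\ge\lambda_-}\lambda_+te^{-2dt}<1.
\]
Let $\mathcal G$ be the event that $\lambda_-\le\tau\le\lambda_+$ and that $|L(W)|\ge dn$ whenever $|W|\le\delta n$. It holds a.a.s. We will repeatedly use the following observation.

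\begin{itemize}
\item[($*$)] Fix $W$, and condition on all arrival times except those of the edges with exactly one end in $W$. If $|L(W)|\ge dn$, then for any numbers $(a_v)_{v\in W}$, the probability that no $v\in W$ is offered an edge to $L(W)$ by time $a_v$ is at most $\prod_ve^{-da_v}$.
\end{itemize}

\subsection{Ruling out large blocks}

\begin{lem}\label{lem:nolarge}
The size of the largest block, divided by $n$, tends to zero in probability.
\end{lem}
\begin{proof}
We work on the event $\mathcal G$. Choose $\beta>0$ with $\rho_1:=\rho_0+\beta\lambda_+<1$, and let $\lambda_i=\lambda_-+i\beta$. For a block $Q$, let $Q_i$ consist of its root and the vertices of its pairs $\pi$ with $T_\pi\le\tau\lor\lambda_i$. Let $q_i=\max_Q|Q_i|$. We first prove by induction that $q_i/n\to0$ in probability for each fixed $i$.

For $i=0$ we have $|Q_0|\le1+2|Q\cap D(\tau)|$. Apply Lemma~\ref{lem:local}(b) with an arbitrarily small $\eps'$ in place of $\eps$, and the corresponding $h$. Apart from $\eps'n$ exceptions, each $v\in Q\cap D(\tau)$ is joined to an unmatched vertex by an $M$-alternating path of even length at most $2h$ in $G(\tau)$. Switching along this path gives a maximum matching missing $v$, which contains a perfect matching of $Q-v$. So the path contains the root of $Q$. By Lemma~\ref{lem:sparse}(a), a.a.s.\ every ball of radius $2h$ has at most $\eps'n$ vertices. Hence a.a.s.\ $q_0\le1+4\eps'n$.

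For the inductive step, define an \emph{$(i,J)$-path} to be a sequence of distinct vertices $x_1,y_1,\dots,x_J,y_J$, forming a set $W$ with $|L(W)|\ge dn$, such that
\begin{itemize}
\item the edges $x_jy_j$ arrive by time $\lambda_+$, and the edges $y_jx_{j+1}$ by time $\lambda_{i+1}$;
\item no vertex of $W$ is offered an edge to $L(W)$ by time $\lambda_i$.
\end{itemize}
By ($*$), the expected number of $(i,J)$-paths is at most
\begin{equation}\label{eq:paths}
n\lambda_+^J\lambda_{i+1}^{J-1}e^{-2Jd\lambda_i}\le n\lambda_+e^{-2d\lambda_i}\rho_1^{J-1}.
\end{equation}
The second condition holds whenever $W$ is a union of pairs in $Q\setminus Q_i$. Indeed, suppose that $xy$ is such a pair and that $xu$ is offered by time $\lambda_i$, with $u\in L(W)$. This edge is accepted by Lemma~\ref{lem:det}(a). By Lemma~\ref{lem:det}(c), some $(k-1)$-matching of $G(\tau)$ contains $xy$ and misses $u$. Replacing $xy$ by $xu$ shows that $T_y\le\tau\lor\lambda_i$, a contradiction.

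Now let $\pi$ be a pair in $Q_{i+1}\setminus Q_i$, so that $\tau<T_\pi\le\lambda_{i+1}$. By Lemma~\ref{lem:det}(b), there is an alternating path in $G(\lambda_{i+1})[Q]$ which starts at the root and ends with $\pi$. Either $\pi$ is within distance $2J$ of $Q_i$ in $\Ga(\lambda_{i+1})$, or the last $J$ pairs of this path avoid $Q_i$ and form an $(i,J)$-path. For fixed $J$, the induction hypothesis and Lemma~\ref{lem:sparse}(a) show that the first case a.a.s.\ accounts for $o(n)$ pairs in each block. By \eqref{eq:paths}, the expected number of pairs in the second case is $O(\rho_1^Jn)$. Since $J$ is arbitrary, Markov's inequality completes the induction.

Finally, each pair in $Q\setminus Q_i$ is an $(i,1)$-path. The expected number of these is at most $n\lambda_+e^{-2d\lambda_i}$, and we may take $i$ arbitrarily large.
\end{proof}

\subsection{Witnesses for small blocks}

To count small blocks accurately we must keep track of individual arrival times. Given $t_1,\dots,t_j\ge0$, write $\sigma_i=\max\{\lambda_-,t_1,\dots,t_i\}$, and define
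\[
V_j=\int_{[0,\infty)^j}(1+\sigma_j)\prod_{i=1}^j\lambda_+e^{-2d\sigma_i}\,\mathrm dt_1\cdots\mathrm dt_j.
\]

\begin{lem}\label{lem:V}
There are constants $K_0\ge1$ and $\rho<1$ such that $V_j\le K_0\rho^j$ for all $j$. If $\lambda_+\le1/100$, we may take $K_0=3$ and $\rho=31\lambda_+$.
\end{lem}
\begin{proof}
For a nonnegative function $\phi$ on $[\lambda_-,\infty)$, let
\[
(\mathcal K\phi)(\sigma)=\lambda_+\sigma e^{-2d\sigma}\phi(\sigma)+\lambda_+\int_\sigma^\infty e^{-2dt}\phi(t)\,\mathrm dt.
\]
Then $V_j=(\mathcal K^j\phi_0)(\lambda_-)$, where $\phi_0(\sigma)=1+\sigma$. For $A>0$, let $\psi(\sigma)=\exp(Ae^{-d\sigma})$ and $\phi=\phi_0\psi\ge\phi_0$. Since $(1+t)e^{-dt}\le1/d$, we have
\[
\int_\sigma^\infty e^{-2dt}\phi(t)\,\mathrm dt\le\frac1d\int_\sigma^\infty e^{-dt}\psi(t)\,\mathrm dt\le\frac{\psi(\sigma)}{Ad^2}.
\]
So $\mathcal K\phi\le\rho\phi$ with $\rho=\rho_0+\lambda_+/(Ad^2)$, and $V_j\le(1+\lambda_-)e^A\rho^j$. We have $\rho<1$ if $A$ is large. For the last assertion take $A=1$, and note that $d\ge1/(2e)$ and hence $\rho_0\le\lambda_+$.
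\end{proof}

A \emph{witness of order $m\ge1$} consists of the following data.
\begin{itemize}
\item A vertex $z$, and optionally a second vertex $z'$.
\item A set of $\ell\ge1$ disjoint \emph{chains}, avoiding $z$ and $z'$, with $2m$ vertices in total. A chain is a sequence of distinct vertices $x_1,y_1,\dots,x_j,y_j$, with $j\ge1$ depending on the chain. Let $Q$ consist of $z$ and the vertices of the chains, and let $W$ be $Q$ together with $z'$, if present.
\item For each chain, a vertex $y_0\in Q$. We call the edges $x_iy_i$ \emph{matching edges}, and the edges $y_{i-1}x_i$ \emph{entry edges}.
\item For $\lceil\ell/2\rceil$ of the chains, a \emph{closing edge} from $y_j$ to another vertex of $Q$.
\end{itemize}
All these $2m+\lceil\ell/2\rceil$ edges must be distinct. The witness \emph{occurs} if $|L(W)|\ge dn$, the matching edges (and $zz'$, if present) arrive by time $\lambda_+$, and each chain satisfies the following conditions. Here $\sigma_i$ is defined from the arrival times $t_1,\dots,t_j$ of the entry edges of the chain.
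\begin{enumerate}
\item[(W1)] For each $i$, neither $x_i$ nor $y_i$ is offered an edge to $L(W)$ by time $\sigma_i$.
\item[(W2)] If the chain has a closing edge, arriving at time $t'$, then $x_j$ is not offered an edge to $L(W)$ by time $t'$.
\end{enumerate}

\begin{lem}\label{lem:witness}
If $\mathcal G$ holds, then every block $Q$ with $3\le|Q|\le\delta n-1$ is the set $Q$ of some witness that occurs.
\end{lem}
\begin{proof}
Let $z$ be the root of $Q$, and let $z'$ be its partner in $M$, if it has one. By Lemma~\ref{lem:det}(c) we have $L(W)\subseteq D(\tau)\setminus Q$, so $G_\infty$ has no edge between $Q$ and $L(W)$. By Lemma~\ref{lem:det}(a), it follows that
\begin{equation}\label{eq:nohit}
\text{no }v\in Q\text{ is offered an edge to }L(W)\text{ by time }T_v.
\end{equation}

We grow a spanning tree of $Q$ from $z$, one pair at a time. Let $t$ be the least value of $T_\pi$ among the pairs not yet in the tree, and use Lemma~\ref{lem:det}(b) to find an alternating path in $G(t)[Q]$ from $z$ to a pair attaining this value. The first pair $\pi$ on this path that is not yet in the tree has $T_\pi\le t$, and so $T_\pi=t$. Add $\pi$ to the tree, together with the preceding edge of the path, which is its entry edge. Thus the pairs are added in nondecreasing order of $T_\pi$, and the entry edge of $\pi$ arrives by time $T_\pi$.

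Write each pair as $xy$, where $x$ is the end closer to $z$ in the tree. Whenever $y$ has children, choose one of them, and let its pair follow $xy$. This partitions the pairs into some number $\ell$ of chains, each ending at a leaf of the tree. Along each chain we have $\sigma_i\le T_{x_iy_i}$, so \eqref{eq:nohit} gives (W1).

Let $x_jy_j$ be the last pair of a chain. Since $G(T_{x_j})[Q-x_j]$ has a perfect matching, some edge from $y_j$ to $Q-x_j$ arrives by time $T_{x_j}$. This edge is not in the tree, because $y_j$ is a leaf, and it satisfies (W2) by \eqref{eq:nohit}. An edge can serve in this way for at most two chains, so we can choose $\lceil\ell/2\rceil$ chains with distinct closing edges.
\end{proof}

Fix a witness, and condition on the arrival times of the edges disjoint from $W$. We bound the probability that it occurs by applying ($*$) and integrating over the arrival times of its entry and closing edges. A closing edge contributes a factor of at most
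\[
\frac1n\int_0^\infty e^{-d((\sigma_j\lor t')-\sigma_j)}\,\mathrm dt'=\frac{\sigma_j+1/d}n\le\frac{1+\sigma_j}{dn}.
\]
So the conditional probability is at most
\begin{equation}\label{eq:weight}
n^{-2m-\lceil\ell/2\rceil}\prod_{\text{chains}}\frac{V_j}d,
\end{equation}
multiplied by $\lambda_+/n$ if $z'$ is present. We call this bound the \emph{weight} of the witness.

\begin{lem}\label{lem:count}
There are constants $\delta'>0$, $K_1$ and $\rho_2<1$ such that, for all $m\le\delta'n$, the witnesses of order $m$ have total weight at most $K_1m^5\rho_2^m$. If $\lambda_+\le1/100$, we may take $K_1$ to be an absolute constant and $\rho_2=62\lambda_+$.
\end{lem}
\begin{proof}
Fix $m$ and $\ell$, and order the chains, so that each witness is counted $\ell!$ times. There are at most $m^{\ell-1}/(\ell-1)!$ choices for the lengths of the chains, $n^{2m+1}$ for the vertices of $Q$, $(3m)^\ell$ for the vertices $y_0$, and $2^\ell(3m)^{\lceil\ell/2\rceil}$ for the closing edges. The optional vertex $z'$ contributes a factor of at most $1+\lambda_+$. Let $K=6K_0/d$ and $\theta=3m/n$. By \eqref{eq:weight} and Lemma~\ref{lem:V}, the total weight is at most
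\[
(1+\lambda_+)\rho^m\sum_{\ell\ge1}\frac{(Km^2)^\ell}{\ell!\,(\ell-1)!}\,n\theta^{\lceil\ell/2\rceil}.
\]
The term with $\ell=1$ is $3Km^3$. For $\ell\ge2$ and $\theta\le1$ we have $n\theta^{\lceil\ell/2\rceil}\le3m\theta^{(\ell-2)/2}$. As $\sum_{i\ge0}a^i/(i!)^2\le e^{2\sqrt a}$, the remaining terms sum to at most
\[
3K^2m^5\exp\left(2\sqrt K\,\theta^{1/4}m\right).
\]
It suffices to choose $\delta'$ so small that $\exp(2\sqrt K(3\delta')^{1/4})\le\min\{2,\rho^{-1/2}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We may assume that $\delta'\le\delta/4$, and we consider only witnesses of order at most $\delta'n$. By Lemmas~\ref{lem:nolarge} and~\ref{lem:witness}, a.a.s.\ $k-1-s=\sum_Q(|Q|-1)/2$ is at most the sum of the orders of the witnesses that occur. By Lemma~\ref{lem:count} this sum has bounded expectation, so $k-s$ is bounded in probability.

If $\kappa$ is small then $\lambda=O(\kappa)$, because counting isolated edges gives $\bar\nu(\lambda)\ge\lambda e^{-2\lambda}/2$. In this case Lemma~\ref{lem:count} gives $\Pr(G_\infty\ncong\Gs)\le O(\lambda+\eta)+o(1)$, with an absolute implied constant. Letting $\eta\to0$ proves the last assertion of (1).

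It remains to show that with probability $\Omega(1)$ no witness occurs. Choose $m_0$ so that the witnesses of order greater than $m_0$ have total weight at most $1/4$. The witnesses of order at most $m_0$ involve only finitely many convergent integrals, each with a total coefficient that is bounded in $n$. So we can choose $T\ge\lambda_+$ such that restricting these integrals to the region where some edge arrives after time $T$ reduces their total weight to at most $1/4$.

Let $\mathcal A$ be the event that $\Ga(T)$ has no cycle of length at most $2m_0+1$, and let $\mathcal A_W$ be the same event for $\Ga(T)-W$. The number of these cycles is asymptotically Poisson \cite[Chapter~3]{JLR}, so $\Pr(\mathcal A)=\Omega(1)$. Also $\Pr(\mathcal A_W)\le\Pr(\mathcal A)+O(|W|/n)$.

A witness of order $m$ has at least $2m+1$ edges on the $2m+1$ vertices of $Q$, so it contains a cycle. Hence, if $\mathcal A$ holds, a witness of order at most $m_0$ can occur only if one of its edges arrives after time $T$. Our probability bounds hold conditionally on the edges disjoint from $W$, and these edges determine $\mathcal A_W\supseteq\mathcal A$. The witnesses of order greater than $\log n$ have total weight $o(1)$. Summing over the other witnesses, we get
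\[
\Pr(\mathcal A\text{ holds and some witness occurs})\le\tfrac12\Pr(\mathcal A)+o(1).
\]
Therefore $\Pr(G_\infty\cong\Gs)\ge\frac12\Pr(\mathcal A)-o(1)=\Omega(1)$.
\end{proof}

\section{The negative part of Theorem~\ref{thm:main}}\label{sec:neg}

The case $\kappa=1/2$ follows from Theorem~\ref{thm:clique}, which gives a block with $n-o(n)$ vertices. So assume that $\kappa^*\le\kappa<1/2$, and define $\lambda$ and $w$ as in Section~\ref{sub:initial}. In this range the obstructions are already present in $G(\tau)$.

\subsection{Odd cycles: the critical case}

Suppose that $\kappa=\kappa^*$, so that $\lambda=e$ and $\lambda w=1$. Recall the $i$-free vertices and the probabilities $p_i$ from the proof of Lemma~\ref{lem:local}. We still have $p_i\to w$. Fix $h$ and $\ell_0$. Call an odd cycle $Z$ of length at most $\ell_0$ \emph{exposed} if the vertices within distance $2h$ of $Z$ induce a unicyclic graph, and each vertex of $Z$ is $h$-free as the root of the tree hanging from it.

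Suppose that $G(\tau)$ has an exposed cycle $Z$, and take a maximum matching. If a vertex of $Z$ is matched to one of its children, then we can uncover it by switching along an alternating path in its tree. So some maximum matching has no edge leaving $Z$. Rotating it around $Z$ shows that $Z\subseteq D(\tau)$. Thus $Z$ lies in a block, and $G_\infty\ncong\Gs$.

Let $X$ be the number of exposed cycles in $\Ga(\lambda)$. Given that one cycle, or two disjoint cycles, are present, the trees hanging from them converge to independent Poisson$(\lambda)$ Galton--Watson trees. The expected number of intersecting pairs of short cycles is $o(1)$. Hence $\E X\to\Lambda$ and $\E X(X-1)\to\Lambda^2$, where
\[
\Lambda=\sum_{\substack{3\le\ell\le\ell_0\\ \ell\text{ odd}}}\frac{(\lambda p_h)^\ell}{2\ell}.
\]
By Chebyshev's inequality, $\Pr(X=0)\le1/\Lambda+o(1)$.

In $\Ga(\lambda+\eta)$, the expected number of cycles of length at most $\ell_0$ within distance $2h$ of an edge arriving after time $\lambda-\eta$ is $O(\eta)$. Since $\tau\to\lambda$ in probability, $G(\tau)$ and $\Ga(\lambda)$ a.a.s.\ have the same exposed cycles. Finally, $\lambda p_h\to1$ as $h\to\infty$, so $\Lambda$ can be made arbitrarily large. This proves that a.a.s.\ $G_\infty\ncong\Gs$.

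\subsection{Independent sets: the supercritical case}

We need an upper bound on the independence number. For $y=w$, the next bound is the replica-symmetric formula of Weigt and Hartmann \cite{WH}. It is a simple instance of the interpolation method \cite{FL,PT,BGT}, and we include the proof for completeness.

\begin{lem}\label{lem:alpha}
For fixed $t_0,y>0$, a.a.s.\ $\alpha(\Ga(t_0))\le(e^{-t_0y}+t_0y^2/2+o(1))n$.
\end{lem}
\begin{proof}
Keep each vertex of $\Ga(t)$ independently with probability $e^{-u}$. Let $\Phi(t,u)$ be the expected independence number of the resulting graph, and let $N$ be the number of vertices that lie in all its maximum independent sets. Deleting a vertex reduces the independence number (by one) exactly when it is one of these $N$ vertices. Adding an edge does so exactly when it joins two of them. Therefore $\partial_u\Phi=-\E N$ and $\partial_t\Phi=-\E[N(N-1)]/(2n)$, and
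\[
\frac{\mathrm d}{\mathrm dt}\Phi(t,y(t_0-t))=\E\left[yN-\frac{N(N-1)}{2n}\right]\le\frac{y^2n+1}2.
\]
As $\Phi(0,yt_0)=ne^{-t_0y}$, integrating gives the required bound for the expectation $\Phi(t_0,0)$. Concentration follows from Azuma's inequality with vertex exposure.
\end{proof}

Now suppose that $\kappa>\kappa^*$, so that $\lambda>e$. Apply Lemma~\ref{lem:alpha} with $y=w$ and with $t_0$ slightly smaller than $\lambda$. By \eqref{eq:gap}, there is $\beta>0$ such that a.a.s.
\begin{equation}\label{eq:alpha}
\alpha(G(\tau))\le n-k-3\beta n.
\end{equation}
Take $\delta$ from Lemma~\ref{lem:sparse}(b), with $T=\lambda+1$ and $\eps=\beta$. A.a.s.\ $G(\tau)\subseteq\Ga(\lambda+1)$, and this graph has $o(n)$ cycles of length at most $1/\beta$.

Suppose that every block has at most $\delta n$ vertices. Each component of $G(\tau)-U$ lies in a block, so a component with $m$ vertices can be turned into a tree by deleting at most $\beta m+1$ edges. At most $\beta n+o(n)$ components are not trees already, since each of them has more than $1/\beta$ vertices or contains a short cycle. So deleting $2\beta n+o(n)$ edges turns $G(\tau)-U$ into a forest. This forest has an independent set of size
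\[
\sum_Q\frac{|Q|+1}2=\frac{(n-s)+(s+r)}2=n-k+1.
\]
Discarding one end of each deleted edge gives $\alpha(G(\tau))\ge n-k-2\beta n-o(n)$, contradicting \eqref{eq:alpha}. So a.a.s.\ some block has more than $\delta n$ vertices. This completes the proof of Theorem~\ref{thm:main}(2).

\section{Proof of Theorem~\ref{thm:clique}}\label{sec:clique}

If $r$ is bounded then a.a.s.\ $G_\infty\cong\Gc$ by \cite[Theorem~2]{KKLS}, so by passing to subsequences we may assume that $r\to\infty$. In this section let $w=r/n$ and $\lambda=\log(n/r)$, so that $\mu=n\lambda^2w^2/2$. Fix $0<\eta<1$ and let $\lambda_\pm=\lambda\pm\eta$. As in \cite{KKLS}, the key objects are \emph{cherries}, that is, paths of length two whose ends have degree one. We will show that $U$ is essentially the set of their centres.

By Chebyshev's inequality, $\Ga(\lambda_\pm)$ a.a.s.\ has $(1+o(1))re^{\mp\eta}$ isolated vertices. Since $G(\tau)$ has at most $r$ isolated vertices, a.a.s.\ $\tau>\lambda_-$. Also, since $\lambda\to\infty$, the union bound shows that a.a.s.\ any two disjoint sets of at least $n/100$ vertices are joined by an edge of $\Ga(\lambda_-)$. Let $\mathcal G'$ be the event that these last two properties hold.

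Let $Q^*$ be a largest block, and let $S$ be the union of the other $s+r-1$ blocks. The blocks cover at least $n/2$ vertices, and on $\mathcal G'$ they cannot be split into two groups each covering at least $n/100$ vertices. It follows that $|S|<n/100$. As $s<|S|$, we have $|S\cup U|\le n/50$ on $\mathcal G'$.

\subsection{An auxiliary graph}

For $y\in S$, let $\theta_y$ be the first time that an edge between $y$ and $Q^*$ is offered. This edge is rejected, so $G(\theta_y)$ has a $(k-1)$-matching $M_y$ that misses both its ends. By Lemma~\ref{lem:blocks}, $M_y$ matches $U$ into $S$. Let $\tau^*=\min_y\theta_y>\tau$, and let $M^*$ be the matching $M_y$ for the vertex attaining this minimum.

For $v\in S\cup U$, let $\Theta_v$ be the maximum of $\theta_y$ over those $y\in S$ which are equal to $v$ or matched to $v$ by $M^*$. Let $H$ be the graph on $S\cup U$ in which $uv$ is an edge if $t_{uv}\le\Theta_u\lor\Theta_v$. It has the following properties.
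\begin{enumerate}
\item[(H1)] Every edge of $M^*$ inside $S\cup U$ is in $H$. So at least half the vertices of each component of $H$ are in $S$.
\item[(H2)] For $y\in S$, the first edge offered from $y$ to a vertex outside its component arrives at time $\theta_y$.
\item[(H3)] Each vertex of $U$ has at least two $H$-neighbours in $S$, and each nontrivial block in $S$ contains a cycle of $H$.
\end{enumerate}
The first two are immediate from the definitions. For (H3), suppose that $M^*$ matches $v$ to $y\in S$. Then $M_y$ matches $v$ to a different vertex of $S$, by an edge arriving before time $\theta_y\le\Theta_v$. If $v\in S$ then both these partners lie in the block of $v$. So in each block of $S$, all vertices but one have at least two $H$-neighbours inside the block, and a nontrivial block cannot induce a forest.

\begin{lem}\label{lem:H}
There is an absolute constant $C$ such that the following holds for all $a\ge2$. The expected number of components of $H$ with exactly $a$ vertices in $S$ is at most $n(Cw^{0.9})^a$, and the expected number of these that contain a cycle is at most $(Cw^{0.9})^a$. Here components are counted only if $\mathcal G'$ holds.
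\end{lem}
\begin{proof}
Let $Z$ be such a component, with $m$ vertices, so that $a\le m\le2a$ and $m\le n/50$. It has a spanning tree containing all its edges from $M^*$. We take a union bound over the set $Z$, the subset $Z\cap S$, the tree, and the set of tree edges in $M^*$.

Fix these data. For $y\in Z\cap S$, let $\xi_y$ be the first time that an edge from $y$ to a vertex outside $Z$ is offered. The $\xi_y$ are independent exponential variables with rate $1-m/n\ge0.98$, and are independent of the edges inside $Z$. By (H2), we must have $\theta_y=\xi_y>\lambda_-$. So the $\xi_y$ determine the $\Theta_v$ for $v\in Z$, and these satisfy $\Theta_v\ge1$ and $\sum_v\Theta_v\le2\sum_y\xi_y$.

Let $d_v$ be the degree of $v$ in the tree, and let $c=1/100$. Given the $\xi_y$, the probability that all the tree edges arrive in time is at most
\[
n^{1-m}\prod_v\Theta_v^{d_v}\le n^{1-m}c^{-2m}\exp\Big(2c\sum_y\xi_y\Big)\prod_vd_v!,
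\]
where we used $x^j\le j!\,c^{-j}e^{cx}$. Requiring one further edge inside $Z$ multiplies this bound by at most $m^2\max_v\Theta_v/n\le m^2\exp(2c\sum_y\xi_y)/(cn)$. In either case, we average over the $\xi_y$ using
\[
\E\left[\mathbf 1_{\xi_y>\lambda_-}e^{4c\xi_y}\right]\le2e^{-0.94\lambda_-}\le6w^{0.9}.
\]
There are $(m-2)!/\prod_v(d_v-1)!$ trees on $Z$ with given degrees, and at most $4^m$ degree sequences, each with $\prod_vd_v\le2^m$. So the sum of $\prod_vd_v!$ over all trees is at most $8^mm!$. There are at most $n^m/m!$ choices for $Z$, and at most $4^m$ for the two subsets. Multiplying these bounds and summing over $m\le2a$ proves the lemma.
\end{proof}

By (H3), a component with only one vertex in $S$ is an isolated vertex of $H$. So Lemma~\ref{lem:H} shows that a.a.s.\ $H$ is a forest. By (H3) again, a.a.s.\ every block other than $Q^*$ is trivial. This is the first assertion of Theorem~\ref{thm:clique}.

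On $\mathcal G'$, the expected number of non-isolated vertices of $H$ is $O(nw^{1.8})=o(r)$. Since $|S|\ge r-1$, a.a.s.\ at least $(1-o(1))r$ vertices of $S$ are isolated in $H$. By (H2), these vertices are offered no edges before time $\tau^*$. But a.a.s.\ $\Ga(\lambda_+)$ has only $(1+o(1))re^{-\eta}$ isolated vertices. Hence a.a.s.
\begin{equation}\label{eq:window}
\lambda_-<\tau<\tau^*\le\lambda_+.
\end{equation}

\subsection{Counting cherries}

We first bound $s$ from above. For a path $yxy'$ in $K_n$, let $\xi$ and $\xi'$ be the first times that $y$ and $y'$ are offered an edge to a vertex outside the path. Let $X$ be the number of such paths for which $\xi,\xi'>\lambda_-$ and $t_{xy},t_{xy'}\le\xi\lor\xi'$. Given that $\xi,\xi'>\lambda_-$, the second moment of $\xi\lor\xi'$ is $(1+o(1))\lambda^2$. So
\[
\E X\le(1+o(1))\frac{n^3}2\,e^{-2\lambda_-}\frac{\lambda^2}{n^2}=(e^{2\eta}+o(1))\mu.
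\]
Let $Y$ be the number of vertices in components of $H$ with at least three vertices in $S$, or zero if $\mathcal G'$ fails. By Lemma~\ref{lem:H}, $\E Y=O(nw^{2.7})=o(\mu)$. Suppose that $\mathcal G'$ holds and $H$ is a forest. If a component has exactly two vertices in $S$ and meets $U$, then by (H3) it is a path $yxy'$ with $x\in U$, and by (H2) this path is counted by $X$. So a.a.s.\ $s\le X+Y$.

For the lower bound, call a path $yxy'$ a \emph{stable cherry} if both its edges arrive by time $\lambda_-$, and no other edge at $y$ or $y'$ arrives by time $\lambda_+$. Let $X_0\le X$ be the number of stable cherries. Then
\[
\E X_0=(1+o(1))\frac{n^3}2\,e^{-2\lambda_+}\frac{\lambda^2}{n^2}=(e^{-2\eta}+o(1))\mu.
\]
We claim that if \eqref{eq:window} holds and all blocks other than $Q^*$ are trivial, then the centre $x$ of every stable cherry is in $U$. Indeed, $y$ and $y'$ are leaves of $G(\tau^*)$, so $M^*$ misses one of them, say $y$. In particular $y\notin U$. If $x\notin U$ then $x$ and $y$ lie in the same block, which must be $Q^*$. The only vertex of $Q^*$ missed by $M^*$ is an end of the edge offered at time $\tau^*$. But $y$ is offered no edge in $(\lambda_-,\lambda_+]$, a contradiction.

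Two stable cherries can intersect only if they have the same centre. Let $Y_0$ be the number of such pairs, so that $\E Y_0=O(n\lambda^3w^3)=o(\mu)$. We have shown that a.a.s.\ $X_0-Y_0\le s\le X+Y$. Thus a.a.s.\ $|s-X_0|\le\Delta$, where
\begin{equation}\label{eq:error}
\Delta=(X-X_0)+Y+Y_0\qquad\text{satisfies}\qquad\E\Delta\le(O(\eta)+o(1))\mu.
\end{equation}

For fixed $j$, the expected number of ordered $j$-tuples of disjoint stable cherries is $(1+o(1))(\E X_0)^j$. If $\mu\to\infty$, the case $j=2$ and the bound on $\E Y_0$ show that $X_0/\mu\to e^{-2\eta}$ in probability. If $\mu\to\mu_0<\infty$, each intersecting tuple forms a star forest in which some star has at least three leaves, and such tuples contribute $o(1)$ to the factorial moments. So $X_0$ is asymptotically Poisson with mean $e^{-2\eta}\mu_0$. Applying Markov's inequality to \eqref{eq:error} and letting $\eta\to0$ gives both assertions about $s$.

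Finally, when all blocks but $Q^*$ are trivial, we have $G_\infty\cong\Gc$ if and only if $s=0$. If $k=n/2-(c+o(1))\sqrt n/\log n$ then $r=(2c+o(1))\sqrt n/\log n$ and $\mu\to c^2/2$. This completes the proof of Theorem~\ref{thm:clique}.

\section{Concluding remarks}

We have shown that the outcome of the $k$-matching-free process changes abruptly at $k=(1-\frac3{2e})n$, and we have described it to first order when $k/n\to1/2$. Several questions remain. For $\kappa^*<\kappa<1/2$, our argument produces a giant block but does not determine its size or show that it is unique. We expect that it is unique, and that the other nontrivial blocks have bounded total size in probability. At $\kappa=\kappa^*$ we expect that a.a.s.\ $k-s=o(n)$, but the supremum in \eqref{eq:key} equals 1 there, so a finer argument is needed.

For $0<\kappa<\kappa^*$, it would be interesting to find the limit of $\Pr(G_\infty\cong\Gs)$. The main contribution in Lemma~\ref{lem:count} comes from witnesses with a single cycle, which suggests that the number of nontrivial blocks is asymptotically Poisson. Computing its mean would require the true size of $D(t)$ for $t>\tau$, whereas we used only the vertices that are inessential at time $\tau$.

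\end{document}
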